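\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newcommand{\re}{{\mathbb R}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\bs}{{\boldsymbol s}}
\newcommand{\bal}{{\boldsymbol \alpha}}
\newcommand{\bbe}{{\boldsymbol \beta}}
\newcommand{\sect}[1]{\bigskip\begin{center}\textbf{#1}\end{center}}
\newcommand{\eop}{\hfill$\Box$\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{ex}{Example}
\newtheorem{defi}{Definition}

\title{Surface regularity of self-affine attractors:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Protasov expressed the $L_1$-H\"older exponent of a self-affine attractor through
its transition matrices and showed that, for isotropic dilations, this exponent equals
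the surface regularity. We prove both results at once by one packing estimate and one
covering estimate. The regularity theory of refinable functions is not used.
The argument works for every dilation matrix, so it also confirms Protasov's conjecture
that the two exponents coincide for all attractors. The formula for tiles and its
interpretation by synchronising automata follow in a few lines.

\bigskip
\noindent\textbf{Keywords:} {\em surface regularity, H\"older exponent, self-affine
attractor, tile, transition matrix, reset word}

\begin{flushright}
\textbf{AMS 2010} {\em subject classification: 28A75, 28A80, 42C40, 68Q45}
\end{flushright}
\end{abstract}

\sect{1. Introduction}

The roughness of a compact set $G\subset\re^n$ of positive measure can be tested by
thickening the set or by shifting it. Let $G_\varepsilon$ be the
$\varepsilon$-neighbourhood of $G$, let $\chi$ be the indicator of $G$, and let
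$\omega(h)=\|\chi(\cdot+h)-\chi\|_1$. The two tests lead to two exponents.

\begin{defi}
The {\em surface regularity} and the {\em H\"older regularity} of $G$ are
\begin{align*}
\bs(G)&=\sup\,\bigl\{\sigma\ge0\ :\ |G_\varepsilon\setminus G|\le C\varepsilon^{\sigma}
\ \mbox{ for } 0<\varepsilon\le1\bigr\},\\
\bal(G)&=\sup\,\bigl\{\sigma\ge0\ :\ \omega(h)\le C\|h\|^{\sigma}
\ \mbox{ for } h\in\re^n\bigr\},
\end{align*}
where $C$ may depend on $\sigma$. The {\em surface dimension} is $n-\bs(G)$.
\end{defi}

In general these exponents differ. The main result of Protasov's paper
\cite[Theorems 3, 5, 6]{P} computes them for self-affine attractors. It gives $\bal$
in terms of the transition matrices restricted to certain subspaces $U_i$.
For an isotropic dilation it states that $\bs=\bal$ and that, for tiles,
one may use the space $W$ of vectors with zero sum.

The proof in \cite{P} has three parts. The formula for $\bal$ is derived from the
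theorem of Charina and Protasov \cite{CP} on the $L_p$-regularity of general
refinable functions. The equality $\bs=\bal$ comes from a density criterion, which
rests on a double integral and a doubling inequality for $|G_\varepsilon\setminus G|$.
Isotropy is needed to verify that criterion. Tiles require a further argument on the
iterates of the transition operator. A later Fourier-analytic method \cite{PZ}
computes H\"older exponents for arbitrary dilations by means of invariant cones of
polynomials. A closely related problem, the dimension of the boundary of a tile, was
treated by counting boundary cells in \cite{V,SW,DKV,HLR}, with exact formulas mainly
for dilations that expand equally in all directions.

We denote by $\bbe$ the number given by the matrix formula and prove the cycle
$$
\bs\ \le\ \bal\ \le\ \bbe\ \le\ \bs .
$$
The first inequality is immediate. For the second, every matrix product that does not
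vanish on $U_i$ gives a small ellipsoid on which $\chi$ differs from its shift, and
these ellipsoids are disjoint. For the third, ellipsoids attached to the same
products cover $G_\varepsilon\setminus G$. Closing the cycle makes both the theorem
of \cite{CP} and the density criterion unnecessary. It also removes the isotropy
assumption, which settles \cite[Conjecture 1]{P}. We know of no earlier proof of that
conjecture.

The transition matrices, admissible sets, and the splitting of a shift along spectral
subspaces come from \cite{CP,P}. The first inequality and Lemma~\ref{l.count} are
observations from \cite{P}, reproved here. The idea of counting boundary cells is that
of the works cited above. What we add is the covering argument and its use to close
the cycle.

One definition in \cite{P} needs a correction. If the subspaces $U_i$ are taken
literally as printed there, the formula for $\bal$ already fails for the unit segment
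(Example~\ref{ex.segment}). We let the points that define $U_i$ leave the basic tile.
This does not affect the statement $\bs=\bal$ or the formula for tiles.
Proposition~\ref{p.literal} shows that the printed version is also valid whenever $G$
is less regular than the basic tile.

Section 2 sets up the matrices, Section 3 proves the formula, Section 4 deals with
tiles and automata, and Section 5 contains examples and the comparison of the two
definitions. We write $|A|$ for the Lebesgue measure of $A$, or for its cardinality if
$A$ is finite, and $\|\cdot\|$ for the Euclidean norm and its operator norm.

\sect{2. Attractors and their transition matrices}

\sect{2.1 Attractors}

Let $M$ be an integer $n\times n$ matrix whose eigenvalues have moduli
$1<r_1<\dots<r_q$, and let $m=|\det M|$. Then $\re^n=J_1\oplus\dots\oplus J_q$, where
$J_i$ is the invariant subspace of $M$ that belongs to the eigenvalues of modulus $r_i$.
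A {\em digit set} $D$ is a complete system of residues of $\z^n$ modulo $M\z^n$.
Its {\em attractor} is
$$
G=G(M,D)=\Bigl\{\sum_{k\ge1}M^{-k}d_k\ :\ d_k\in D\Bigr\},\qquad\mbox{so that}\quad MG=G+D .
$$
We use only the following basic facts \cite{GM,GH}, which are also the starting point
of \cite{P}. The set $G$ is compact and is the closure of its interior, and
$G+\z^n=\re^n$. The sets $G+d$, $d\in D$, have pairwise intersections of measure zero.
If $|G|=1$, the same is true of all integer translates of $G$, and $G$ is called a
{\em tile}.

Fix another digit set $\Delta$, possibly equal to $D$, and put $Q=G(M,\Delta)$.
In \cite{P} the set $Q$ must be a tile (the {\em basic tile}); we do not need this.
For a word $w=\delta_1\ldots\delta_k\in\Delta^k$, let
$$
[w]=M^{k-1}\delta_1+\dots+M\delta_{k-1}+\delta_k,\qquad F_wx=M^{-k}\bigl(x+[w]\bigr).
$$
Thus $F_w=F_{\delta_1}\cdots F_{\delta_k}$. By $k$ divisions with remainder, every
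$p\in\z^n$ has a unique representation $p=[w]+M^ka$ with $w\in\Delta^k$ and $a\in\z^n$.

\sect{2.2 Transition matrices}

The {\em transition matrices} $T_\delta$, $\delta\in\Delta$, act on finitely supported
vectors indexed by $\z^n$. Their entries are
$$
(T_\delta)_{ab}=1\ \mbox{ if }\ Ma-b+\delta\in D,\qquad (T_\delta)_{ab}=0\ \mbox{ otherwise}.
$$
Since $D$ is a digit set, each column contains exactly one $1$. Hence the same holds
for every product $T_w=T_{\delta_1}\cdots T_{\delta_k}$. Put
$$
v(x)=\bigl(\chi(x+a)\bigr)_{a\in\z^n}.
$$
We call $x$ {\em regular} if $x\notin\partial G+\z^n$. The translates of $\partial G$
form a locally finite family of closed nowhere dense sets. So the regular points form
an open dense set, and $v$ is locally constant on it.

\begin{lemma}\label{l.ss}
If $x$ is regular, then so is $F_wx$, and $v(F_wx)=T_wv(x)$. In coordinates,
\begin{equation}\label{eq.key}
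\chi\bigl(M^{-k}(x+p)\bigr)=\bigl(T_wv(x)\bigr)_a,\qquad p=[w]+M^ka .
\end{equation}
\end{lemma}
{\tt Proof.} It suffices to consider one letter $\delta$. From $MG=G+D$ we get
$M(\partial G+\z^n)\subset\partial G+\z^n$, so $F_\delta x$ is regular. A regular point
lies in at most one of the sets $G+d$, because their interiors are disjoint. Therefore
$$
\chi(F_\delta x+a)=\sum_{d\in D}\chi(x+\delta+Ma-d)=\bigl(T_\delta v(x)\bigr)_a .
$$
\eop

\sect{2.3 Admissible sets and the subspaces $U_i$}

For $S\subset\z^n$, let $\re^S$ be the space of vectors supported on $S$.

\begin{defi}\label{d.adm}
A finite set $S\subset\z^n$ is {\em admissible} if $T_\delta\re^S\subset\re^S$ for all
$\delta\in\Delta$, and there is a bounded open set $\Sigma$ that meets every $J_i$
and satisfies $(G+\Sigma)\cap(Q+a)=\emptyset$ for all $a\in\z^n\setminus S$.
\end{defi}

This includes all the admissible invariant sets of \cite{P}. There $Q$ is a tile and
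$S+Q$ contains the sum of $G$ and a simplex with a vertex at $0$ whose interior meets
every $J_i$. Take that interior as $\Sigma$. The open set $G+\Sigma\subset S+Q$ cannot
meet another translate of $Q$, since the intersection would have positive measure.

Admissible sets exist for every $\Delta$. Indeed, let
$S=\{a:(Q+a)\cap G\ne\emptyset\}$ and let $\Sigma$ be a small ball about $0$.
If $z\in Q$, $z+b\in G$ and $Ma-b+\delta=d\in D$, then $F_\delta z\in Q$ and
$F_\delta z+a=M^{-1}(z+b+d)\in G$. So $\re^S$ is invariant.

Fix an admissible $S$, and let $X$ be the set of regular points $x$ with $v(x)\in\re^S$.
If $z\in Q$, $h\in\Sigma$ and $z-h+a\in G$, then $a\in S$ by Definition~\ref{d.adm}. Hence
\begin{equation}\label{eq.X}
\mbox{every regular point of } Q-\Sigma \mbox{ belongs to } X .
\end{equation}
Define
\begin{equation}\label{eq.U}
U_i={\rm span}\,\bigl\{v(x)-v(y)\ :\ x,y\in X,\ x-y\in J_i\bigr\}\ \subset\ \re^S .
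\end{equation}
By Lemma~\ref{l.ss} we have $F_\delta X\subset X$. Since $M^{-1}J_i=J_i$, each $U_i$ is
invariant under the family $\cT=\{T_\delta\}_{\delta\in\Delta}$.

\sect{2.4 The $L_p$-spectral radius}

For an invariant subspace $L\subset\re^S$ and $1\le p<\infty$, the
{\em $L_p$-spectral radius} is
$$
\rho_p(\cT|_L)=\lim_{k\to\infty}\Bigl(m^{-k}\sum_{w\in\Delta^k}\|T_w|_L\|^p\Bigr)^{1/pk}.
$$
Let $P_k(L)$ be the proportion of words $w\in\Delta^k$ for which $T_wL\ne\{0\}$.

\begin{lemma}\label{l.count}
The limit $\lambda(L)=\lim_{k\to\infty}P_k(L)^{1/k}$ exists and equals
$\rho_p(\cT|_L)^p$ for every $p$.
\end{lemma}
{\tt Proof.} If $T_wT_{w'}$ does not vanish on $L$, then neither factor does.
So $P_{k+l}\le P_kP_l$, and the limit exists by Fekete's lemma. There are finitely many
$|S|\times|S|$ matrices of zeros and ones. Hence the nonzero norms $\|T_w|_L\|$ lie
between two positive constants.
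\eop

\sect{3. The formula for the surface regularity}

\begin{theorem}\label{th.main}
For every attractor $G$, with an arbitrary dilation matrix and an arbitrary admissible
set $S$,
\begin{equation}\label{eq.main}
\bs(G)\ =\ \bal(G)\ =\ \min_{1\le i\le q}\,\log_{1/r_i}\lambda(U_i)\ =\
2\min_{1\le i\le q}\,\log_{1/r_i}\rho_2(\cT|_{U_i}).
\end{equation}
\end{theorem}
Here $\log_{1/r}0=+\infty$.

\medskip
\noindent{\tt Proof.} The last two expressions are equal by Lemma~\ref{l.count}.
Denote their value by $\bbe$.

\medskip
\noindent\textbf{Step 1: $\bs\le\bal$.} This follows from
$\omega(h)=2\,|(G+h)\setminus G|\le2\,|G_{\|h\|}\setminus G|$ and the boundedness
of $\omega$.

\medskip
\noindent\textbf{Step 2: $\bal\le\bbe$ (packing).} Suppose $\omega(h)\le C\|h\|^\sigma$,
and fix $i$. Choose a basis of $U_i$ of the form $u_j=v(x_j)-v(y_j)$, with $x_j,y_j\in X$
and $x_j-y_j\in J_i$. Let $B$ be a ball about $0$ of radius less than $1/2$, so small that
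each of the balls $x_j+B$, $y_j+B$ consists of regular points and $v$ is constant on it.

Let $w\in\Delta^k$ and $T_wu_j\ne0$. Take $a$ with $(T_wu_j)_a\ne0$ and put $p=[w]+M^ka$.
By (\ref{eq.key}), the functions $\chi$ and $\chi\bigl(\cdot+M^{-k}(y_j-x_j)\bigr)$ differ
at every point of the ellipsoid $M^{-k}(x_j+p+B)$, whose measure is $m^{-k}|B|$.
Different words give different $p$, and hence, for fixed $j$, disjoint ellipsoids.
If $T_wU_i\ne\{0\}$, then $T_wu_j\ne0$ for some $j$. Therefore
$$
|B|\,P_k(U_i)\ \le\ \sum_j\omega\bigl(M^{-k}(y_j-x_j)\bigr)\ \le\
C'\,\bigl\|M^{-k}|_{J_i}\bigr\|^\sigma .
$$
Taking $k$th roots and letting $k\to\infty$, we get $\lambda(U_i)\le r_i^{-\sigma}$.
This holds for all $i$, so $\sigma\le\bbe$.

\medskip
\noindent\textbf{Step 3: $\bbe\le\bs$ (covering).} Let $0<\sigma<\bbe$. Choose $R_i>r_i$
with $\lambda(U_i)<R_i^{-\sigma}$. Let $\pi_j$ be the projection onto $J_j$ along the
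other spectral subspaces. Since $r_j\le r_i<R_i$ for $j\le i$, there is a constant $C$
such that for all $k\ge1$
$$
P_k(U_i)\le C R_i^{-\sigma k},\qquad \|M^k\pi_j\|\le CR_i^{k}\quad(j\le i).
$$
The set $\Sigma\cap J_i$ is nonempty and open in $J_i$. So there is $\tau>0$ such that,
for every $i$, each vector of $J_i$ of length at most $\tau$ is a difference of two
points of $\Sigma\cap J_i$. Let $K$ be a closed ball containing the
$q\tau$-neighbourhood of $Q-\Sigma$.

For small $\varepsilon$, let $k_i$ be the largest integer with
$2C\varepsilon R_i^{k_i}\le\tau$. Consider the compact set
$$
E\ =\ \bigcup_{i=1}^q\ \ \bigcup_{w\in\Delta^{k_i},\ T_wU_i\ne\{0\}}\bigl(S+F_wK\bigr).
$$
Since $|F_wK|=m^{-k_i}|K|$ and $R_i^{-k_i}<2CR_i\,\varepsilon/\tau$, we have
$$
|E|\ \le\ |S|\,|K|\sum_{i=1}^qP_{k_i}(U_i)\ \le\ C'\varepsilon^\sigma ,
$$
with $C'$ independent of $\varepsilon$. It remains to show that
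$G_\varepsilon\setminus G\subset E$.

Let $x\in G_\varepsilon\setminus G$. As $G$ is the closure of its interior, there is $g$
with $\|g\|\le2\varepsilon$ and $x+g\in{\rm int}\,G$. Put $g_j=\pi_jg$ and
$x_i=x+g_1+\dots+g_i$ for $0\le i\le q$. The choice of $k_i$ gives
\begin{equation}\label{eq.small}
\|M^{k_i}g_j\|\le\tau\qquad\mbox{for all } j\le i .
\end{equation}
From now on we use only (\ref{eq.small}) and the conditions $x\notin G$,
$x+g\in{\rm int}\,G$, which are open in $x$ for fixed $g$. The set $E$ is closed.
So, after an arbitrarily small shift of $x$, we may assume that the $2q$ points
$M^{k_i}x_{i-1}$, $M^{k_i}x_i$ are regular.

Since $x_0\notin G$ and $x_q\in G$, there is $i$ with $\chi(x_{i-1})\ne\chi(x_i)$.
Put $k=k_i$. By (\ref{eq.small}), $M^kg_i=h-h'$ with $h,h'\in\Sigma\cap J_i$.
Since $Q+\z^n=\re^n$, we can write
$$
M^kx_{i-1}+h\ =\ M^kx_i+h'\ =\ z+p,\qquad z\in Q,\quad p=[w]+M^ka\in\z^n .
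$$
The points $y=z-h=M^kx_{i-1}-p$ and $y'=z-h'=M^kx_i-p$ are regular, so they belong to $X$
by (\ref{eq.X}). Their difference lies in $J_i$, hence $u=v(y)-v(y')\in U_i$.
By (\ref{eq.key}),
$$
(T_wu)_a=\chi(x_{i-1})-\chi(x_i)\ne0 .
$$
Thus $T_wU_i\ne\{0\}$, and $a\in S$ because $T_wu\in\re^S$. Finally, (\ref{eq.small})
shows that
$$
M^kx-p\ =\ y-M^k(g_1+\dots+g_{i-1})\ \in\ K .
$$
This means that $x\in a+F_wK\subset E$.
\eop

\begin{remark}{\em
The path $x_0,\dots,x_q$ uses the slowly expanded directions first. Hence the
magnification adapted to the step that crosses $\partial G$ keeps all the earlier steps
bounded, and the later steps play no role. This is why isotropy is not needed.
For an isotropic matrix the path has a single step.}
\end{remark}

\sect{4. Tiles and synchronising automata}

Each $T_\delta$ permutes or merges the basis vectors $e_a$, $a\in S$. So $\cT$ is a finite
automaton with the set of states $S$. A word $w$ is a {\em reset word} if $T_w$ sends
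all states to the same one. Equivalently, $T_w$ vanishes on
$$
W=\Bigl\{u\in\re^S:\ \sum_{a\in S}u_a=0\Bigr\}={\rm span}\,\{e_a-e_b:\ a,b\in S\}.
$$
Thus $P_k(W)$ is the probability that a random word of length $k$ is not a reset word,
and $\lambda(W)$ is the {\em parameter of synchronisation} introduced in \cite{P}.

\begin{theorem}\label{th.tile}
Let all eigenvalues of $M$ have the same modulus $r$, as is the case for an isotropic
matrix. Put $U={\rm span}\,\{v(x)-v(y):x,y\in X\}$. Then for every attractor
$$
\bs=\bal=2\log_{1/r}\rho_2(\cT|_U).
$$
If $G$ is a tile, then $U=W$. In this case $\bs=\bal=2\log_{1/r}\rho_2(\cT|_W)$, and
the parameter of synchronisation equals $r^{-\bs}$.
\end{theorem}
{\tt Proof.} The first claim is Theorem~\ref{th.main} with $q=1$ and $J_1=\re^n$.
Let $G$ be a tile. Its interior meets no other integer translate of $G$, since the
intersection would have positive measure. Hence the regular points are exactly the points
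of the sets ${\rm int}\,G-a$, $a\in\z^n$, and $v=e_a$ on ${\rm int}\,G-a$.
So $v(X)=\{e_a:a\in S\}$ and $U=W$. The last claim is (\ref{eq.main}) with $U_1=W$.
\eop

Theorems \ref{th.main} and \ref{th.tile} contain Theorems 3, 5, 6 and 9 of \cite{P},
with $U_i$ and $U$ defined as above. For computations one can use, as in \cite{P},
that $\rho_2(\cT|_L)^2$ is the spectral radius of the operator
$Y\mapsto m^{-1}\sum_\delta A_\delta^*YA_\delta$ on symmetric matrices, where
$A_\delta=T_\delta|_L$; see \cite{P97}.

\sect{5. Examples and the choice of subspaces}

Nothing in this section is used in the proofs above.

\begin{ex}{\em
We recompute \cite[Example 2]{P}, the tile with $M=3$ and $D=\{0,1,5\}$.
Take $\Delta=S=\{0,1,2\}$ and $\Sigma=(0,1/2)$. The letters $0,1,2$ send the states
$(0,1,2)$ to $(0,2,1)$, $(0,0,2)$, $(1,0,0)$, respectively. A word is not a reset word
exactly when it keeps some pair of states apart. The numbers of transitions between
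the pairs $\{0,1\},\{0,2\},\{1,2\}$ form the matrix
$$
\begin{pmatrix}1&1&0\\2&1&0\\0&1&1\end{pmatrix},
$$
whose spectral radius is $1+\sqrt2$. So $\lambda(W)=(1+\sqrt2)/3$ and
$\bs=0.1977\ldots$, as in \cite{P}.}
\end{ex}

In \cite{P} the points $x,y$ in (\ref{eq.U}) are taken from $Q$ rather than from $X$.
Then $v(x)-v(y)$ can miss the part of $\partial G$ that runs along the boundaries of the
translates of $Q$.

\begin{ex}\label{ex.segment}{\em
Let $M=2$ and $D=\Delta=S=\{0,1\}$. Then $G=Q=[0,1]$, $\bal=1$, and $S$ is admissible
and invariant in the sense of \cite{P}. We have $v=e_0$ on $(0,1)$. If null sets are
ignored, the differences over $Q$ span $\{0\}$, and the formula gives $\bal=+\infty$.
If the endpoints are included, they span the line through $e_1$, on which no $T_w$
vanishes, and the formula gives $\bal=0$. With (\ref{eq.U}) we have $U=W$.
The only word of length $k$ that is not a reset word is $0\ldots0$, so $\lambda(W)=1/2$,
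and the formula gives the correct value $1$.}
\end{ex}

\begin{remark}{\em
A slight enlargement of $Q$ is enough. Step 3 uses only the differences over regular
points of $Q-\Sigma$, and in the setting of \cite{P} the simplex $\Sigma$ can be shrunk
towards $0$ at will. So (\ref{eq.main}) remains true when $U_i$ is replaced by any of its
subspaces that contains those differences. If that subspace is not invariant,
$\lambda$ is understood as an upper limit.}
\end{remark}

Finally, we show that the printed definition can fail only when $G$ is at least as
regular as $Q$. Let $Q$ be a tile and let $S$ be as in \cite{P}. Since $G\subset S+Q$,
the regular points of $Q$ lie in $X$. Let $U_i'\subset U_i$ be spanned by the differences
$v(x)-v(y)$ with regular $x,y\in Q$ and $x-y\in J_i$. This subspace is invariant, because
$F_\delta Q\subset Q$.

\begin{prop}\label{p.literal}
If $\bal(G)<\bal(Q)$, then {\em(\ref{eq.main})} also holds with $U_i'$ in place of $U_i$.
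\end{prop}
{\tt Proof.} Fix $i$ and $\theta>r_i^{-\bal(Q)}$. Let $x,y\in X$ and $x-y\in J_i$.
After a small common shift, both points are interior to translates of $Q$.
Apply to them the maps $F_\delta$ with independent uniformly random letters, and stop as
soon as the two images lie in the same translate $Q+c$. The packing argument of Step 2,
applied to $Q$, shows that the images lie in different translates after $j$ letters with
probability $O(\theta^j)$.

Suppose we stop after $j$ letters. Subtract $c$ from both images, so that the difference
of the values of $v$ falls into $U_i'$. By (\ref{eq.key}), this only permutes the words
of length $k-j$, viewed as residue classes modulo $M^{k-j}\z^n$. So the remaining $k-j$
letters leave the difference nonzero with probability at most $P_{k-j}(U_i')$.
Summing over $j$ and over a basis of $U_i$, we obtain
$$
P_k(U_i)\ \le\ C\theta^k+C\sum_{j=0}^k\theta^jP_{k-j}(U_i').
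$$
Hence $\lambda(U_i')\le\lambda(U_i)\le\max\,\{\lambda(U_i'),\,r_i^{-\bal(Q)}\}$.
For an index $i$ attaining the minimum in (\ref{eq.main}) we have
$\lambda(U_i)=r_i^{-\bal(G)}>r_i^{-\bal(Q)}$, and so $\lambda(U_i')=\lambda(U_i)$.
The other terms of the minimum can only increase.
\eop

\begin{thebibliography}{99}

\bibitem{CP} M.~Charina and V.Yu.~Protasov, {\em Regularity of anisotropic refinable
functions}, Appl. Comput. Harmon. Anal. 47 (2019), 795--821; arXiv:1702.00269.

\bibitem{DKV} P.~Duvall, J.~Keesling and A.~Vince, {\em The Hausdorff dimension of the
boundary of a self-similar tile}, J. London Math. Soc. 61 (2000), 748--760.

\bibitem{GH} K.~Gr\"ochenig and A.~Haas, {\em Self-similar lattice tilings},
J. Fourier Anal. Appl. 1 (1994), 131--170.

\bibitem{GM} K.~Gr\"ochenig and W.R.~Madych, {\em Multiresolution analysis, Haar bases,
and self-similar tilings of $\re^n$}, IEEE Trans. Inform. Theory 38 (1992), 556--568.

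\bibitem{HLR} X.-G.~He, K.-S.~Lau and H.~Rao, {\em Self-affine sets and graph-directed
systems}, Constr. Approx. 19 (2003), 373--397.

\bibitem{P97} V.Yu.~Protasov, {\em The generalized joint spectral radius. A geometric
approach}, Izv. Math. 61 (1997), 995--1030.

\bibitem{P} V.Yu.~Protasov, {\em Surface dimension, tiles, and synchronising automata},
arXiv:2109.12285. Statement numbers refer to this version.

\bibitem{PZ} V.Yu.~Protasov and T.~Zaitseva, {\em Anisotropic refinable functions and the
tile B-splines}, arXiv:2312.11182.

\bibitem{SW} R.S.~Strichartz and Y.~Wang, {\em Geometry of self-affine tiles I},
Indiana Univ. Math. J. 48 (1999), 1--23.

\bibitem{V} J.J.P.~Veerman, {\em Hausdorff dimension of boundaries of self-affine tiles
in $\re^N$}, Bol. Soc. Mat. Mexicana (3) 4 (1998); arXiv:math/9701215.

\end{thebibliography}

\end{document}
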